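\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\tilde{\mathcal{A}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Separation of variables on the space of equivariant harmonic tori in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Carberry and Ogilvie that the genus one spectral curves of harmonic tori in $\S^3$ form a dense family of helicoids and annuli.
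We locate the two marked points of a spectral curve by their flat coordinates.
The transcendental closing condition then splits into a function of their sum and a function of their difference, and both functions are monotone by inspection.
This yields one global chart in which every component is cut out by linear equations.
The monodromy of the bundle of spectral data is read off from the same description.
No special identities or estimates for elliptic integrals are needed.
\end{abstract}

\section{Introduction}\label{sec:Introduction}

This paper concerns the moduli of equivariant harmonic maps from a $2$-torus to $\S^3$.
Hitchin~\cite{Hitchin1990} encoded a harmonic torus by a hyperelliptic spectral curve, two meromorphic differentials and a line bundle.
Spectral genus zero gives the homogeneous tori, whose spectral curves fill an open disc~\cite[Section~9]{Hitchin1990}.
Spectral genus one gives the tori with a one-dimensional symmetry group.
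Here only certain curves occur, because the differentials must satisfy a transcendental integrality condition.

Carberry and Ogilvie~\cite{Carberry2020} determined the space $\mathcal{S}_1$ of curves that do occur: it is a dense union of leaves of a foliation, each leaf a helicoid or an annulus.
They express the closing condition by incomplete elliptic integrals and continue these to a universal cover, keeping track of winding numbers.
They then differentiate the result and estimate its derivative, which leads to two charts for two ranges of a parameter.
We know of no other proof.
In related work, Kilian, Schmidt, and Schmitt~\cite{Kilian2015} describe the equivariant tori of constant mean curvature in $\S^3$, and Morozov~\cite{Morozov2026} classifies the harmonic tori that are equivariant under rotation about a great circle.
Local deformations in arbitrary spectral genus are treated in~\cite{Carberry2019}.

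Our observation is that the closing condition separates.
Let $D$ be the open unit disc and $\A = \{(\alpha,\beta)\in D\times D \mid \alpha\neq\beta\}$.
The candidates for genus one spectral curves are
\begin{equation}\label{eqn:curve}
\Sigma:\quad \eta^2 = (\zeta-\alpha)(1-\bar\alpha\zeta)(\zeta-\beta)(1-\bar\beta\zeta).
\end{equation}
They are parametrised by the space $\A/\Z_2$ of unordered pairs, on which we have the functions
\begin{equation}\label{eqn:pk}
p = \frac{\abs{1-\alpha}\abs{1-\beta}}{\abs{1+\alpha}\abs{1+\beta}},
\qquad
k = \frac{\abs{1-\bar\alpha\beta}-\abs{\alpha-\beta}}{\abs{1-\bar\alpha\beta}+\abs{\alpha-\beta}}.
\end{equation}
Write $\Sigma$ as a quotient of $\C$ and let $z_\pm$ be points over $\zeta=\pm1$.
For a single explicit function $Z$ we put $X = Z(z_-+z_+)$ and $Y = Z(z_--z_+)$.
We will show that $(p,k,[X],Y)$ identifies $\A/\Z_2$ with $\R^+\times(0,1)\times\R/\Z\times\R$, and that $\Sigma$ is a spectral curve exactly when $p$ and
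\begin{equation}\label{eqn:q}
q = (p-1)X + (p+1)Y
\end{equation}
are both rational.
To picture this, fix $p$ and regard $k$ as a radius, $2\pi X$ as an angle and $Y$ as a height.
A level set of $q$ is then a helicoid in the ordinary sense, rising by $(1-p)/(1+p)$ on each turn.
At $p=1$ it lies flat and is an annulus.

In precise terms, we recover the following results of~\cite[Section~3.4]{Carberry2020}.
Let $\A(p)/\Z_2$ be the subset on which $p$ has a given value.
For $p\neq1$, {\bf Theorem~\ref{thm:helicoids}} gives a diffeomorphism
\[
\A(p)/\Z_2 \cong \R/(p-1)\Z\times(0,1)\times\R,
\]
and for $p=1$, {\bf Theorem~\ref{thm:annuli}} gives a diffeomorphism
\[
\A(1)/\Z_2 \cong \R\times(0,1)\times\R/\pi\Z.
\]
In both cases the first two coordinates are $q$ and $k$, and for rational $p$ the spectral curves are the points where $q$ is rational.
{\bf Theorem~\ref{thm:data}} then describes the space $\mathcal{M}_1$ of spectral data as a bundle over $\mathcal{S}_1$.

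The functions $p$, $k$ and $q$, the rationality criterion, and the idea of normalising the curve and using the images of $\zeta=\pm1$ as coordinates are all due to Carberry and Ogilvie, though we assume none of their lemmas.
Sums and differences of the angles of two marked points serve as coordinates in~\cite{Kilian2015}.
Our $Z$ is a renormalised Weierstrass zeta function, a standard tool for closing conditions in genus one (see for instance~\cite{Heller2014}), and Lemma~\ref{lem:H} is a form of its classical addition formula~\cite[Chapter~XX]{Whittaker1927}.
What is new here is the splitting~\eqref{eqn:q} and the proof that results from it.

The proofs occupy Section~\ref{sec:Genus One}.
Section~\ref{sec:Corollaries} applies the new chart to a symmetry of $\mathcal{S}_1$ and to the closing condition itself.

We end the introduction with the conditions that define spectral data.
They come from Hitchin's correspondence~\cite[Theorems~8.1 and~8.20]{Hitchin1990}, and we use the formulation of~\cite{Carberry2020}, specialised to the curves~\eqref{eqn:curve}.
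Such a curve has the involutions $\sigma(\zeta,\eta)=(\zeta,-\eta)$ and $\rho(\zeta,\eta)=(\bar\zeta^{-1},\bar\zeta^{-2}\bar\eta)$.
A tuple $(\Sigma,\Theta^1,\Theta^2,E)$ is \emph{spectral data}, and $\Sigma$ is a \emph{spectral curve}, if the following hold for the meromorphic differentials $\Theta=\Theta^1,\Theta^2$ and the line bundle $E$.
\begin{enumerate}[label=(P.\arabic*)]
\item\label{P:poles} Poles: $\Theta$ has residue-free double poles over $\zeta=0,\infty$ and no others.
\item\label{P:symmetry} Symmetries: $\sigma^*\Theta=-\Theta$ and $\rho^*\Theta=-\bar\Theta$.
\item\label{P:periods} Periods: Every period of $\Theta$ belongs to $2\pi i\Z$.
\item\label{P:closing} Closing: For paths $\gamma^\pm$ joining the two points over $\zeta=\pm1$, both integrals $\int_{\gamma^\pm}\Theta$ belong to $2\pi i\Z$.
\item\label{P:independence} Independence: $\Theta^1$ and $\Theta^2$ have principal parts that are independent over $\R$.
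\item\label{P:bundle} Line bundle: $E^*$ has degree two and is quaternionic for $\rho\sigma$.
\end{enumerate}

\section{Spectral Curves of Genus One}\label{sec:Genus One}

The proof has four stages.
In Part~\ref{sub:Flat} we use the flat positions of the marked points as coordinates on $\A$.
In Part~\ref{sub:Differentials} we write down primitives of the differentials and evaluate them at the marked points.
Part~\ref{sub:Closing} turns the closing conditions into one linear equation in three integers, and Part~\ref{sub:Topology} deduces the two main theorems.
The bundle $\mathcal{M}_1$ is treated afterwards, in Part~\ref{sub:Data}.

\subsection{Flat Coordinates and the Universal Cover}\label{sub:Flat}

Given $(\alpha,\beta)\in\A$, move the hyperbolic midpoint of $\alpha$ and $\beta$ to the origin and rotate.
This produces the unique $r\in(0,1)$ and the unique M\"obius automorphism $f$ of $D$ with $f(\alpha)=r$ and $f(\beta)=-r$, and both depend smoothly on $(\alpha,\beta)$.
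As $\abs{\alpha-\beta}/\abs{1-\bar\alpha\beta}$ is invariant under $f$, we have $k=(1-r)^2/(1+r)^2$, so $r$ and $k$ are interchangeable as coordinates.
In terms of $\xi=f(\zeta)$ the curve is
\[
w^2=(\xi^2-r^2)(1-r^2\xi^2).
\]
Let $A$ be the cycle over the segment $[r,r^{-1}]$ and let $B$ be the cycle $\xi=e^{-i\phi}$, $w=\xi\abs{\xi^2-r^2}$.
They cross once and so are a basis of homology.
Over the unit circle $\eta/\zeta=\pm\abs{\zeta-\alpha}\abs{\zeta-\beta}$, and we choose the sign of $w$ so that
\begin{equation}\label{eqn:F}
F:=\eta/\zeta=\abs{\zeta-\alpha}\abs{\zeta-\beta}\quad\text{on }B.
\end{equation}

Consider the holomorphic differential $dz=ic\,d\xi/w$, with $c>0$.
On $B$ it equals $c\,d\phi/\abs{e^{2i\phi}-r^2}$, and we fix $c$ by making its $B$-period $1$.
On $A$ it is imaginary, so its $A$-period is $\pm i\tau$ for a smooth positive function $\tau$ of $k$.
Integrating from $\xi=r$ identifies
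\[
\Sigma=\C/(\Z+i\tau\Z),\qquad \sigma(z)=-z.
\]
The substitution $\xi\mapsto\xi^{-1}$ shows that $[r,1]$ and $[1,r^{-1}]$ contribute equally to $\tau$.
Hence $B$ is the line $\R+i\tau/4$, and its point with parameter $\phi$ is $t(\phi)+i\tau/4$, where
\begin{equation}\label{eqn:t}
t(\phi)=c\int_0^\phi\frac{d\theta}{\abs{e^{2i\theta}-r^2}},\qquad t(\phi+\pi)=t(\phi)+\tfrac12 .
\end{equation}
Since $\rho$ fixes $B$ pointwise, it is the reflection $\rho(z)=\bar z+i\tau/2$.
We write the points of $B$ over $\zeta=1$ and $\zeta=-1$ as
\[
z_+=u+i\tau/4,\qquad z_-=v+i\tau/4,
\]
where for now $u$ and $v$ are distinct elements of $\R/\Z$.

\begin{lem}\label{lem:cover}
The universal cover of $\A/\Z_2$ is
\[
\At=\left\{(p,k,u,v)\in\R^+\times(0,1)\times\R^2 \mid u<v<u+1\right\},
\]
and its covering transformations are generated by
\[
\tilde\lambda:(p,k,u,v)\mapsto(p,k,u+\tfrac12,v+\tfrac12).
\]

\begin{proof}
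We first show that $(p,k,u,v)$ maps $\A$ diffeomorphically onto the subset $u\neq v$ of $\R^+\times(0,1)\times(\R/\Z)^2$.
As $t$ is a diffeomorphism depending smoothly on $k$, we may replace $(k,u,v)$ by $(r,U,V)$, where $U=f(1)$ and $V=f(-1)$.
Given distinct $U,V\in\S^1$, let $\epsilon$ be the unimodular number for which $\epsilon(\xi-U)/(\xi-V)$ takes $D$ onto the right half plane.
The automorphisms $\xi=f(\zeta)$ with $f(1)=U$ and $f(-1)=V$ are then given by
\[
\frac{1-\zeta}{1+\zeta}=b\,\epsilon\,\frac{\xi-U}{\xi-V},\qquad b>0.
\]
Putting $\xi=\pm r$ and multiplying gives $p=b^2\abs{r^2-U^2}/\abs{r^2-V^2}$.
So each $(p,r,U,V)$ comes from exactly one $b$, and hence from exactly one pair $(\alpha,\beta)=(f^{-1}(r),f^{-1}(-r))$, which depends on it smoothly.

It follows that $\A$ is the quotient of the convex set $\At$ by $\tilde\lambda^2$.
Exchanging $\alpha$ and $\beta$ replaces $f$ by $-f$, which by~\eqref{eqn:t} adds $\frac12$ to $u$ and to $v$.
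\end{proof}
\end{lem}

From now on we work over $\At$, so that $z_\pm$ are well-defined complex numbers.

\subsection{A Formula for the Differentials}\label{sub:Differentials}

Define
\[
Z(z)=\frac12\sum_{j\in\Z}\coth\frac{\pi(z-j)}{\tau},
\]
where the terms $j$ and $-j$ are summed together.
The series and its derivatives converge exponentially, locally uniformly in $z$ and $\tau$.
Thus $Z$ is an odd meromorphic function depending smoothly on $\tau$, with simple poles of residue $\tau/2\pi$ at the lattice points and no others.
It satisfies
\begin{equation}\label{eqn:Z periods}
Z(z+i\tau)=Z(z),\qquad Z(z+1)=Z(z)+1,
\end{equation}
the second equation by telescoping.
Because $\coth(x+i\pi/2)=\tanh x$, it is real on both $\R$ and $\R+i\tau/2$.
In particular we have two smooth real functions on $\At$,
\begin{equation}\label{eqn:XY}
\begin{aligned}
X&:=Z(z_-+z_+)=\frac12\sum_{j\in\Z}\tanh\frac{\pi(v+u-j)}{\tau},\\
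Y&:=Z(z_--z_+)=\frac12\sum_{j\in\Z}\coth\frac{\pi(v-u-j)}{\tau}.
\end{aligned}
\end{equation}

The next lemma is the heart of the proof.
It gives two formulae for one function, and each formula is easy to evaluate at one of the marked points.
We regard $\zeta$ as an even elliptic function of $z$, with derivative $\zeta'$.

\begin{lem}\label{lem:H}
The two functions
\[
H_\pm(z)=Z(z-z_\pm)+Z(z+z_\pm)+\frac{\tau}{4\pi}\,\frac{\zeta'}{\zeta}\,\frac{1\pm\zeta}{1\mp\zeta}
\]
are equal.
Their common value $H$ is odd and is real on $B$, and its poles are simple and lie over $\zeta=0,\infty$.
Moreover $H(z+i\tau)=H(z)$, $H(z+1)=H(z)+2$, and
\begin{equation}\label{eqn:H values}
H(z_+)=X-Y,\qquad H(z_-)=X+Y.
\end{equation}

\begin{proof}
Both functions are odd, and by~\eqref{eqn:Z periods} they have the stated behaviour under the lattice.
On $B$ the first two terms are real, and so is the third, since $\zeta'/\zeta$ and $(1\pm\zeta)/(1\mp\zeta)$ are imaginary there.

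Near $\zeta=\pm1$ the third term has the same principal part as $-\frac{\tau}{2\pi}\zeta'/(\zeta\mp1)$, so it cancels the poles of the first two terms at $z_\pm$ and $-z_\pm$.
The remaining poles are those of $\zeta'/\zeta$, which are simple and lie over $\zeta=0,\infty$.
At these points $(1\pm\zeta)/(1\mp\zeta)$ takes a value that is the same for either sign.
Hence $H_+-H_-$ is an odd elliptic function without poles, and so is zero.

Finally, evaluate $H_-$ at $z_+$ and $H_+$ at $z_-$.
In each case the third term vanishes, leaving~\eqref{eqn:H values}.
\end{proof}
\end{lem}

The function $F=\eta/\zeta$ is also odd and real on $B$.
It has simple poles at the points over $\zeta=0,\infty$, whether or not these are ramified, and its zeroes are simple and lie at ramification points.
Together $H$ and $F$ account for all the differentials.

\begin{lem}\label{lem:differentials}
The differentials satisfying~\ref{P:poles}--\ref{P:periods} are exactly
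\[
\Theta=\pi i\,dh,\qquad h=nH+aF,\qquad (n,a)\in\Z\times\R,\quad (n,a)\neq(0,0).
\]
Two of them satisfy~\ref{P:independence} if and only if their vectors $(n,a)$ are independent.

\begin{proof}
For any real $n$ and $a$ the function $h$ is odd and real on $B$, so $h\circ\rho=\bar h$ by reflection.
Thus $\Theta$ satisfies~\ref{P:symmetry}, and its periods over $A$ and $B$ are $0$ and $2\pi in$.
If $h$ is regular at one point over $\zeta=0$ or $\infty$, then by these symmetries it is entire, so the elliptic function $h'$ is constant.
Being odd and $i\tau$-periodic, $h$ then vanishes, whence $n=a=0$.
So the principal part of $\Theta$ at each of these points is an injective linear function of $(n,a)$.
This gives~\ref{P:poles} and the statement about~\ref{P:independence}.

Conversely, let $\Theta$ satisfy~\ref{P:poles}--\ref{P:periods}.
It has no residues and $\sigma^*\Theta=-\Theta$, so $\Theta=\pi i\,dh$ for an odd meromorphic function $h$ on $\C$.
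Since $\rho$ reverses $A$, the $A$-period is real by~\ref{P:symmetry}, and therefore zero by~\ref{P:periods}.
If the $B$-period is $2\pi in$, then $(h-nH)/F$ is an even elliptic function whose poles are at most simple and lie at ramification points.
But an even elliptic function has even order at those points, so it is a constant $a$.
This constant is real because $dh$, $dH$ and $dF$ are real along $B$.
\end{proof}
\end{lem}

\subsection{The Closing Conditions}\label{sub:Closing}

Take $\gamma^\pm$ to run from $-z_\pm$ to $z_\pm$ in $\C$, and write $h_\pm=h(z_\pm)$.
As $h$ is odd, $\int_{\gamma^\pm}\Theta=2\pi i h_\pm$, so~\ref{P:closing} says that $h_+$ and $h_-$ are integers.

\begin{lem}\label{lem:closing}
Let $q=(p-1)X+(p+1)Y$.
The differentials satisfying~\ref{P:poles}--\ref{P:closing} correspond linearly to the non-zero elements of
\[
L(p,q)=\left\{(n,h_+,h_-)\in\Z^3 \mid ph_--h_+=nq\right\}.
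\]
The curve $\Sigma$ is a spectral curve if and only if $p$ and $q$ are rational.

\begin{proof}
By~\eqref{eqn:pk} and~\eqref{eqn:F} we have $F(z_+)=pF(z_-)\neq0$.
Hence, by~\eqref{eqn:H values},
\[
ph_--h_+=n\left[\,p(X+Y)-(X-Y)\,\right]=nq,
\]
and $(n,a)\mapsto(n,h_+,h_-)$ is an isomorphism from $\R^2$ onto the plane in $\R^3$ with this equation.
The first claim now follows from Lemma~\ref{lem:differentials}.
The plane contains two independent integer vectors exactly when its normal $(q,1,-p)$ is proportional to a rational vector, that is, when $p,q\in\Q$.
Condition~\ref{P:bundle} can be met on every curve (see~\cite[p.~690]{Hitchin1990} or Part~\ref{sub:Data}).
\end{proof}
\end{lem}

For comparison, if $\Theta$ has periods $0$ and $2\pi i$ then $2\pi iq=p\int_{\gamma^-}\Theta-\int_{\gamma^+}\Theta$.
So $q$ is a single-valued branch on $\At$ of the function called $T$ in~\cite{Carberry2020}.

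\subsection{The Topology of the Space of Spectral Curves}\label{sub:Topology}

All that remains is to see that $X$ and $Y$ are coordinates.

\begin{lem}\label{lem:chart}
The map $(p,k,X,Y)$ is a diffeomorphism from $\At$ onto $\R^+\times(0,1)\times\R^2$.
The transformation $\tilde\lambda$ adds $1$ to $X$ and fixes $p$, $k$ and $Y$.

\begin{proof}
On $\At$ the variables $v+u\in\R$ and $v-u\in(0,1)$ are independent.
Fix $k$ and consider~\eqref{eqn:XY}.
The function $X$ depends only on $v+u$, each of its terms has positive derivative, and it increases by $1$ when $v+u$ does.
The function $Y$ depends only on $v-u$, each of its terms has negative derivative, and it runs from $+\infty$ to $-\infty$ because of the poles at $0$ and $1$.
So each is a diffeomorphism onto $\R$, depending smoothly on $k$.
Lastly, $\tilde\lambda$ adds $1$ to $v+u$ and fixes $v-u$.
\end{proof}
\end{lem}

Since $p+1>0$ we may exchange $Y$ for $q$.
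Writing $\tilde X=\pi X$, we obtain one chart $(p,q,k,\tilde X)\in\R^+\times\R\times(0,1)\times\R$ on the whole of $\At$, in which
\begin{equation}\label{eqn:action}
\tilde\lambda:(p,q,k,\tilde X)\mapsto(p,\,q+p-1,\,k,\,\tilde X+\pi).
\end{equation}

\begin{thm}\label{thm:helicoids}
For $p\neq1$, the map $([q],k,Y)$ is a diffeomorphism
\[
\A(p)/\Z_2\to\R/(p-1)\Z\times(0,1)\times\R.
\]
If $p$ is rational, the spectral curves are the points with $[q]\in\Q/(p-1)\Z$.
If $p$ is irrational, there are none.

\begin{proof}
The linear map $(X,Y)\mapsto(q,Y)$ is invertible, and it turns $\tilde\lambda$ into the translation of $q$ by $p-1$.
Apply Lemmas~\ref{lem:cover},~\ref{lem:chart} and~\ref{lem:closing}.
\end{proof}
\end{thm}

\begin{thm}\label{thm:annuli}
The map $(q,k,[\tilde X])$ is a diffeomorphism
\[
\A(1)/\Z_2\to\R\times(0,1)\times\R/\pi\Z,
\]
and the spectral curves are the points with $q\in\Q$.

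\begin{proof}
Here $q=2Y$, and $\tilde\lambda$ moves only $\tilde X$.
Apply the same three lemmas.
\end{proof}
\end{thm}

The preimage of $\mathcal{S}_1$ in $\At$ is the union of the strips $\At(p,q)\cong(0,1)\times\R$ on which $p$ and $q$ take fixed rational values.
This union is dense, and along any path in it $p$ and $q$ are constant.
Therefore $\mathcal{S}_1$ is dense in $\A/\Z_2$, and its path components are the images of these strips.
There is one helicoid for each positive rational $p\neq1$ and each class in $\Q/(p-1)\Z$, and one annulus for each $q\in\Q$.

\subsection{The Bundle of Spectral Data}\label{sub:Data}

We first find the line bundles.
A line bundle of degree two is determined by the sum $s\in\C/(\Z+i\tau\Z)$ of any of its divisors.
As $\rho\sigma(z)=-\bar z+i\tau/2$, the bundle is isomorphic to its conjugate under $\rho\sigma$ exactly when $\Real s$ is $0$ or $\frac12$ modulo $1$.
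It is then either real or quaternionic, but not both.
It is real exactly when it has a divisor consisting of points $z$ and $\rho\sigma(z)$, which means that $\Real s=0$.
So the bundles allowed by~\ref{P:bundle} form the circle $\Real s=\frac12$, with coordinate $\Imag s/\tau\in\R/\Z$.

Let $\Mat_2^*\Z$ denote the $2\times2$ integer matrices of non-zero determinant, and let $G_m$ be the group generated by $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$, acting on the right.
We recover the description of $\mathcal{M}_1$ in~\cite[Section~3.5]{Carberry2020}.

\begin{thm}\label{thm:data}
Over a helicoid $\mathcal{X}$, the space $\mathcal{M}_1$ is the product $\mathcal{X}\times\Mat_2^*\Z\times\S^1$.
Over the annulus where $q$ has denominator $m$ in lowest terms, the lattice of differentials has monodromy group $G_m$, and $\mathcal{M}_1$ is
\[
\At(1,q)\times\left(\Mat_2^*\Z/G_m\right)\times\S^1 .
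\]

\begin{proof}
Along a strip $\At(p,q)$ the lattice $L(p,q)$ is constant, and each of its elements gives a smoothly varying differential.
After choosing a basis, the spectral data over the strip therefore form the product $\At(p,q)\times\Mat_2^*\Z\times\S^1$.
For $p\neq1$ the strip projects bijectively to its helicoid, and we are done.

For $p=1$ we must divide by $\tilde\lambda$.
Relabelling the branch points acts by $(\xi,w)\mapsto(-\xi,-w)$, which is the translation $z\mapsto z+\frac12$.
This does not alter $s$.
Since $h(z+1)=h(z)+2n$, the odd primitive in the new coordinate is $h(z-\frac12)+n$.
So a given differential is relabelled by
\[
(n,h_+,h_-)\mapsto(n,h_++n,h_-+n).
\]
The lattice $L(1,q)$ has the basis $\Psi^E=(0,1,1)$, $\Psi^P=(m,0,mq)$, and this map fixes $\Psi^E$ and sends $\Psi^P$ to $\Psi^P+m\Psi^E$.
Thus $\tilde\lambda$ acts on $\Mat_2^*\Z$ as the generator of $G_m$.
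The action is free because the matrices are non-singular, so each orbit contributes one copy of $\At(1,q)\times\S^1$.
\end{proof}
\end{thm}

\section{Corollaries}\label{sec:Corollaries}

The involution $\chi:(\alpha,\beta)\mapsto(-\alpha,-\beta)$ studied in~\cite[Section~4]{Carberry2020} takes a simple form in our chart.
It replaces $f(\zeta)$ by $f(-\zeta)$, and so lifts to $(p,k,u,v)\mapsto(p^{-1},k,v,u+1)$.
Since $Z(1-z)=1-Z(z)$, its action on $\A/\Z_2$ is
\[
(p,k,[X],Y)\mapsto(p^{-1},k,[X],1-Y).
\]
The fixed set is $p=1$, $Y=\frac12$, which for our branch of $T$ is the annulus $q=1$.
On the other hand, the fixed curves are evidently those with $\beta=-\alpha$.
So all of these are spectral curves, and they make up exactly one component of $\mathcal{S}_1$.
It contains the spectral curves of the Gauss maps of Delaunay surfaces~\cite[p.~693]{Hitchin1990}.

Finally, one may wish to impose the closing condition in a slightly stronger form than~\ref{P:closing}, by asking that $\Theta=d\log\mu$ for a function $\mu$ equal to $1$ at all four points over $\zeta=\pm1$.
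As $\mu$ is a constant multiple of $e^{\pi ih}$, this adds the requirement that $h_+-h_-$ be even.
The resulting sublattice contains $2L(p,q)$, so the spectral curves are the same and Theorems~\ref{thm:helicoids} and~\ref{thm:annuli} are unchanged.
When $p=1$ the requirement reads $nq\in2\Z$, so Theorem~\ref{thm:data} holds with $m$ the denominator of $q/2$.

\end{document}
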